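\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CVaR}{\operatorname{CVaR}}

\begin{document}

\title{Elementary Proofs of the Optimal Transport and CVaR Characterizations of Relaxed Stochastic Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alternatives with many uncertain attributes are rarely ranked by exact stochastic dominance. Light (2026) introduced two weaker orders, compensated stochastic dominance (CSD) and reference-weighted stochastic dominance (RWSD), and proved that each is decided by the sign of one number. We give an elementary proof of the main theorem, the optimal transport characterization of CSD, under its original hypotheses. The proof sorts couplings along a line and applies Fatou's lemma, and it needs neither Prokhorov's theorem nor any result from transport theory. We also prove the other three theorems of that paper directly: the utility representation of CSD, the CVaR characterization of RWSD, and the finite-sample guarantee for RWSD. The last reduces to one application of Hoeffding's inequality, which also removes the entropy term from the confidence margin.
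\end{abstract}

\section{Introduction}

A decision maker who compares two suppliers or two policies usually cares about several uncertain outcomes at once. First-order stochastic dominance (FOSD) ranks such alternatives without a commitment to one utility function, but a slight reversal in one outcome destroys the ranking. \citet{Light2026} proposes two remedies. Compensated stochastic dominance (CSD) weakens the monotone coupling of \citet{Strassen1965} by letting expected gains pay for expected losses. Reference-weighted stochastic dominance (RWSD) keeps the test functions of an integral order and bounds the weight that they may receive.

The main theorem of that paper states that one Wasserstein problem decides CSD at every tolerance and that a best coupling exists. The formula in the theorem is a short calculation, so the analytic work lies in existence. The original proof obtains existence from tightness, Prokhorov's theorem, and weak lower semicontinuity of transport costs. We instead encode each pair of outcomes by one real number, so that a coupling becomes a nondecreasing function on $(0,1)$. A bounded sequence of such functions has a subsequence that converges almost everywhere, and Fatou's lemma shows that the limit is optimal. The simplification here is in the prerequisites. The complete argument takes about as much space as the original argument, which quotes the general theory.

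The other three theorems also simplify, because each needs only one extremal object. The utility representation follows from a shortest-path length on $\mathbb R^d$. This replaces an embedding into $L^1$, a lemma on lifting couplings, and Kantorovich--Rubinstein duality. The CVaR characterization follows from a threshold weighting, which replaces the risk-envelope theorem. For the finite-sample guarantee, we observe that the worst population weighting does not depend on the data, so one two-sample mean is all that must be controlled. This replaces the relative-entropy argument and gives a smaller margin. Beyond a first course in measure theory, we quote only Hoeffding's inequality, and only for this last result.

\subsection{Related Literature}

We draw on three lines of work.

\noindent\textbf{Almost stochastic dominance and optimal transport}. The orders and the four theorems are due to \citet{Light2026}, where they are Theorems~2.2, 2.7, 3.4, and~4.3. CSD extends the almost-dominance orders of \citet{LeshnoLevy2002} and \citet{MullerEtAl2025}. The closest other work is \citet{MullerWiesel2026}, who treat asymmetric costs on Polish spaces using a duality theorem for quasi-pseudo-metrics. Both 2026 papers use the fact that expected gain minus expected loss does not depend on the coupling, and we take this fact from them.

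\noindent\textbf{Existence and duality}. General existence and duality theorems are in \citet[Theorems~4.1 and~5.10]{Villani2009}. The devices that we use in their place are classical. Passing through the Cantor set to quantile functions is a known route to Skorokhod's representation theorem \citep{BogachevKolesnikov2002,BogachevMalofeev2019}, and the subsequence argument for monotone functions is Helly's. Our utility is the potential of \citet{Rockafellar1966} and \citet{Ruschendorf1996}. The exchange step that precedes it is a probabilistic form of the usual proof of cyclical monotonicity \citep{GangboMcCann1996}.

\noindent\textbf{CVaR and inference}. The scalar formula for CVaR is from \citet{RockafellarUryasev2002}, and the threshold weighting is the test of \citet{NeymanPearson1933}. Certifying many inequalities without a multiplicity correction is the intersection--union principle of \citet{Berger1982}, which \citet{KaurEtAl1994} applied to stochastic dominance. Our contribution is to fit these devices to CSD and RWSD, and to obtain the smaller margin.

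\section{Compensated Stochastic Dominance}
\label{Sec:CSD}

We use the setting of \citet{Light2026}. The Borel probability measures $P$ and $Q$ on $\mathbb R^d$ have finite first moments and are concentrated on a Borel set $D$. Every coupling is then concentrated on $D\times D$, so $D$ plays no further role. Write $\mathcal C(P,Q)$ for the set of couplings and $t_+:=\max\{t,0\}$.

Scores $s_\theta:\mathbb R^d\to\mathbb R$ are indexed by a finite measure space $(\Theta,\mathscr A,\lambda)$. They are jointly measurable in $(\theta,x)$ and nondecreasing in $x$. For a finite constant $\overline L$ and all $x,y\in\mathbb R^d$, they satisfy
\begin{equation}
\label{Eq:Assumption}
\int|s_\theta(0)|\,\lambda(d\theta)<\infty,
\qquad
d_s(x,y):=\int|s_\theta(x)-s_\theta(y)|\,\lambda(d\theta)\le\overline L\|x-y\|_1 .
\end{equation}
The total score and the loss from replacing $x$ by $y$ are
\[
S(x):=\int s_\theta(x)\,\lambda(d\theta),
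\qquad
\ell(x,y):=\int\bigl(s_\theta(x)-s_\theta(y)\bigr)_+\,\lambda(d\theta).
\]
The corresponding gain is $\ell(y,x)$, and $d_s(x,y)=\ell(x,y)+\ell(y,x)$. Since $t\mapsto t_+$ is $1$-Lipschitz, \eqref{Eq:Assumption} makes $S$ and $\ell$ finite and Lipschitz. They are therefore integrable under every coupling.

For $\gamma\in[0,1]$, put $g_\gamma(x,y):=\ell(x,y)-\gamma\ell(y,x)$. The relation $P\preceq_\gamma^{\rm CSD}Q$ means that $\int g_\gamma\,d\kappa\le0$ for some $\kappa\in\mathcal C(P,Q)$.

\subsection{The Optimal Transport Characterization}

Let $\Delta:=\int S\,dQ-\int S\,dP$. With infima taken over $\mathcal C(P,Q)$, let
\[
L^\star:=\inf_\kappa\int\ell\,d\kappa,
\qquad
W:=\inf_\kappa\int d_s\,d\kappa,
\qquad
\mathfrak D_\gamma:=\inf_\kappa\int g_\gamma\,d\kappa .
\]
The following is the main theorem of \citet{Light2026}.

\begin{theorem}[Optimal transport characterization]
\label{Thm:Main}
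All three infima are attained, and for each $\gamma\in[0,1]$,
\begin{equation}
\label{Eq:Main}
\mathfrak D_\gamma=(1-\gamma)L^\star-\gamma\Delta
=\frac{1-\gamma}{2}W-\frac{1+\gamma}{2}\Delta .
\end{equation}
When $\gamma<1$, a coupling attains $\mathfrak D_\gamma$ if and only if it attains $W$.
\end{theorem}

The reason for \eqref{Eq:Main} is that the marginals fix the net gain, so the expected loss is the only quantity that a coupling can change. Appendix~\ref{App:Main} gives the proof. Attainment settles the boundary case $\mathfrak D_\gamma=0$, and the dominance test follows at once.

\begin{corollary}
\label{Cor:Test}
$P\preceq_\gamma^{\rm CSD}Q$ if and only if $\mathfrak D_\gamma\le0$, that is, $(1+\gamma)\Delta\ge(1-\gamma)W$.
\end{corollary}

\subsection{The Utility Representation}

Let $\mathcal U_\gamma$ consist of the functions $v:\mathbb R^d\to\mathbb R$ with $v(x)-v(y)\le g_\gamma(x,y)$ for all $x,y$. These functions are Lipschitz by \eqref{Eq:Assumption}, and hence integrable under $P$ and $Q$.

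\begin{theorem}[Utility representation]
\label{Thm:Utility}
For each $\gamma\in[0,1]$,
\[
\mathfrak D_\gamma=\max_{v\in\mathcal U_\gamma}\left\{\int v\,dP-\int v\,dQ\right\}.
\]
Thus $P\preceq_\gamma^{\rm CSD}Q$ if and only if $\int v\,dP\le\int v\,dQ$ for all $v\in\mathcal U_\gamma$.
\end{theorem}

Appendix~\ref{App:Utility} constructs one function $u$ such that $(1-\gamma)u+\gamma S$ attains the maximum for every $\gamma$. The value $u(z)$ is the cost of the cheapest route from $z$ to the origin, when any pair matched by the optimal coupling may be traveled backward for a refund.

\section{Reference-Weighted Stochastic Dominance}
\label{Sec:RWSD}

Now let $P$ and $Q$ be probability measures on a measurable space $\mathcal X$. Let $(\varphi_\theta)_{\theta\in\Theta}$ be test functions that are uniformly bounded and jointly measurable in $(\theta,x)$, and put
\[
\Gamma_{P,Q}(\theta):=\mathbb E_Q[\varphi_\theta]-\mathbb E_P[\varphi_\theta].
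\]
Fix $0\le k<1\le K<\infty$ and probability measures $m,M$ on $\Theta$ with $km\le KM$. A probability measure $\Pi$ on $\Theta$ is \emph{admissible} if $km\le\Pi\le KM$.

The relation $Q\succeq^{\rm RWSD}P$ means that $\mathbb E_Q[u]\ge\mathbb E_P[u]$ for every utility $u=a+\tau\int\varphi_\theta\,\Pi(d\theta)$ with $a\in\mathbb R$, $\tau\ge0$, and $\Pi$ admissible. By Fubini's theorem, the difference of the two expectations is $\tau\int\Gamma_{P,Q}\,d\Pi$. Therefore,
\begin{equation}
\label{Eq:RWSDValue}
Q\succeq^{\rm RWSD}P\iff V(-\Gamma_{P,Q})\le0,
\qquad\text{where}\quad
V(G):=\sup_{\Pi\text{ admissible}}\int G\,d\Pi .
\end{equation}
Set $\overline R:=(KM-km)/(K-k)$ and $C:=(K-k)/(1-k)\ge1$, and define
\[
\CVaR_C^{\overline R}(G):=\inf_{\eta\in\mathbb R}\left\{\eta+C\int(G-\eta)_+\,d\overline R\right\}.
\]

\begin{theorem}[CVaR characterization]
\label{Thm:CVaR}
For every bounded measurable $G$, the supremum $V(G)$ is attained and
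\begin{equation}
\label{Eq:CVaR}
V(G)=k\int G\,dm+(1-k)\CVaR_C^{\overline R}(G).
\end{equation}
In particular, $Q\succeq^{\rm RWSD}P$ if and only if
$-k\int\Gamma_{P,Q}\,dm+(1-k)\CVaR_C^{\overline R}(-\Gamma_{P,Q})\le0$.
\end{theorem}

The maximizing weighting equals its upper bound where $G$ is above a threshold and its lower bound where $G$ is below it. The proof is in Appendix~\ref{App:CVaR}.

\section{Finite-Sample Guarantee}
\label{Sec:Sample}

In the setting of Section~\ref{Sec:RWSD}, let $\widehat P$ and $\widehat Q$ be the empirical distributions of independent i.i.d.\ samples of sizes $n_P$ and $n_Q$ from $P$ and $Q$. Suppose that $|\varphi_\theta(x)-\varphi_\theta(x')|\le b$ for all $\theta,x,x'$, and that $\varphi,m,M,k,K,b$ do not depend on the samples. For $\delta\in(0,1)$, write
\[
\widehat V:=V(-\Gamma_{\widehat P,\widehat Q}),
\qquad
\varepsilon_0:=b\sqrt{\frac12\left(\frac1{n_P}+\frac1{n_Q}\right)\log\frac1\delta}.
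\]

\begin{theorem}[Finite-sample guarantee for RWSD]
\label{Thm:Sample}
The statistic $\widehat V$ is measurable, and $V(-\Gamma_{P,Q})\le\widehat V+\varepsilon_0$ with probability at least $1-\delta$. Hence, for every $\varepsilon\ge\varepsilon_0$,
\[
\mathbb P\bigl(\widehat V+\varepsilon\le0\ \text{ and }\ Q\not\succeq^{\rm RWSD}P\bigr)\le\delta .
\]
\end{theorem}

The margin in Theorem~4.3 of \citet{Light2026} has $\log(1/\delta)+(1-k)\log C$ in place of $\log(1/\delta)$. Since $C\ge1$, that theorem is a special case. The additional term pays for controlling the sampling error of all admissible weightings simultaneously. We do not prove such uniform control, and the guarantee does not require it. As a result, the margin stays bounded as $K\to\infty$. For example, with $k=0$, $K=20$, and $\delta=0.05$, half as many observations give the same margin. The proof is in Appendix~\ref{App:Sample}.

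\section{Conclusions}

The characterizations of CSD and RWSD rest on three extremal objects: a best coupling, a worst utility, and a worst weighting. Each can be produced in a few lines of elementary analysis. Working with these objects directly also shows that the finite-sample margin for RWSD need not depend on the size of the admissible class.

\appendix

\section{Proofs for Compensated Stochastic Dominance}

\subsection{Proof of Theorem~\ref{Thm:Main}}
\label{App:Main}

\begin{proof}
Integrating $t_+-(-t)_+=t$ over the scores gives
\begin{equation}
\label{Eq:Net}
\ell(y,x)=\ell(x,y)+S(y)-S(x).
\end{equation}
So a coupling with expected loss $L$ has expected gain $L+\Delta$, and its three objectives are
\[
L,\qquad 2L+\Delta,\qquad (1-\gamma)L-\gamma\Delta .
\]
Each is strictly increasing in $L$, except that the last is constant when $\gamma=1$. This proves \eqref{Eq:Main} and the claim about minimizers. It remains to find a coupling with $L=L^\star$.

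\emph{Sorting.} Identify $\mathbb R$ with $(0,1)$ by a homeomorphism, so that couplings are measures on the open cube $(0,1)^{2d}$. Interleave the binary digits of the coordinates of a point $z$ into one sequence $a_1,a_2,\ldots$, using terminating expansions when there is a choice. Put $c(z):=\sum_j2a_j3^{-j}$. This is a Borel map into the middle-thirds Cantor set $T$. Undoing the interleaving defines $h:T\to[0,1]^{2d}$ with $h(c(z))=z$. The map $h$ is continuous because each digit $a_j$ is a continuous function on $T$.

Take couplings $\kappa_n$ with $\int\ell\,d\kappa_n\to L^\star$, and let $q_n$ be the quantile function of $c$ under $\kappa_n$. It is nondecreasing, and its values lie in $T$ because $T$ is closed. On $(0,1)$ with Lebesgue measure, the pair $(X_n,Y_n):=h(q_n)$ has law $\kappa_n$.

\emph{Taking the limit.} Pass to a diagonal subsequence along which $q_n(r)$ converges for every rational $r\in(0,1)$. The function $q:=\limsup_nq_n$ is nondecreasing, so it has only countably many discontinuities. At any other point $\omega$, letting $r\uparrow\omega$ through rationals in
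\[
q(r)\le\liminf_nq_n(\omega)\le\limsup_nq_n(\omega)=q(\omega)
\]
shows that $q_n(\omega)\to q(\omega)$. Hence $(X_n,Y_n)\to(X,Y):=h(q)$ almost surely. Every $X_n$ has law $P$, so bounded convergence for continuous functions on $[0,1]^d$ gives $X\sim P$. Likewise $Y\sim Q$. In particular, $(X,Y)$ lies almost surely in the open cube, where $\ell$ is continuous and nonnegative. By Fatou's lemma,
\[
\mathbb E\,\ell(X,Y)\le\liminf_n\mathbb E\,\ell(X_n,Y_n)=L^\star .\qedhere
\]
\end{proof}

\begin{remark}[Discontinuous scores]
Theorem~\ref{Thm:Main} holds for all jointly measurable scores with $\iint|s_\theta|\,d(P+Q)\,\lambda(d\theta)<\infty$, such as a finite family of indicators. Equation~\eqref{Eq:Net} then holds almost surely under each coupling, and only the use of Fatou's lemma needs replacing. For $f\in L^1(P)$ and bounded continuous $\tilde f$,
\[
\mathbb E|f(X_n)-f(X)|\le2\|f-\tilde f\|_{L^1(P)}+\mathbb E|\tilde f(X_n)-\tilde f(X)|.
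\]
Such $\tilde f$ are dense in $L^1(P)$, so the left side tends to zero. Taking $f=s_\theta$ and using dominated convergence in $\theta$ gives $\mathbb E\,d_s(X_n,X)\to0$. Similarly $\mathbb E\,d_s(Y_n,Y)\to0$. Since $|\ell(X_n,Y_n)-\ell(X,Y)|\le d_s(X_n,X)+d_s(Y_n,Y)$, we again obtain $\mathbb E\,\ell(X,Y)=L^\star$.
\end{remark}

\subsection{Proof of Theorem~\ref{Thm:Utility}}
\label{App:Utility}

\begin{proof}
For $v\in\mathcal U_\gamma$, integrating $v(x)-v(y)\le g_\gamma(x,y)$ against a coupling attaining $\mathfrak D_\gamma$ gives $\int v\,dP-\int v\,dQ\le\mathfrak D_\gamma$. We construct a $v$ that gives equality. Let $\kappa$ attain $L^\star$, and let $\Sigma\subseteq\mathbb R^d\times\mathbb R^d$ be its support.

\emph{No exchange is profitable.} For any $(x_1,y_1),\ldots,(x_n,y_n)\in\Sigma$, with $y_{n+1}:=y_1$,
\begin{equation}
\label{Eq:Cycle}
\sum_{i=1}^n\ell(x_i,y_i)\le\sum_{i=1}^n\ell(x_i,y_{i+1}).
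\end{equation}
To see this, draw $n$ independent pairs from $\kappa$. Shift their second components cyclically if this lowers the total loss, and then select one pair uniformly at random. Shifting only reorders the second components, so the selected pair is a coupling of $P$ and $Q$. If \eqref{Eq:Cycle} failed at a point of $\Sigma^n$, continuity would make the shift occur with positive probability. This coupling would then have expected loss below $L^\star$, which is impossible.

\emph{The cheapest route.} Note that $\ell(x,x)=0$ and $\ell(x,z)\le\ell(x,y)+\ell(y,z)$, because $t\mapsto t_+$ is subadditive. With $x_0:=z$, define
\[
u(z):=\inf\left\{\sum_{i=1}^n\bigl[\ell(x_{i-1},y_i)-\ell(x_i,y_i)\bigr]+\ell(x_n,0):\ n\ge0,\ (x_1,y_1),\ldots,(x_n,y_n)\in\Sigma\right\}.
\]
The empty list has cost $\ell(z,0)\ge0$. By \eqref{Eq:Cycle} and the triangle inequality, any other list has cost at least
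\[
\ell(z,y_1)-\ell(x_n,y_1)+\ell(x_n,0)\ge-\ell(0,z).
\]
Thus $u$ is finite. Only the first leg of a route depends on $z$, so the triangle inequality gives $u(x)\le\ell(x,y)+u(y)$ for all $x,y$. If $(x,y)\in\Sigma$, putting this pair at the front of any list turns a route from $x$ into a route from $y$ that is cheaper by $\ell(x,y)$. Hence $u(y)\le u(x)-\ell(x,y)$. We conclude that $u(x)-u(y)\le\ell(x,y)$ everywhere, with equality on $\Sigma$.

By \eqref{Eq:Net}, $g_\gamma(x,y)=(1-\gamma)\ell(x,y)+\gamma\{S(x)-S(y)\}$. So $v:=(1-\gamma)u+\gamma S$ belongs to $\mathcal U_\gamma$, and
\[
\int v\,dP-\int v\,dQ=(1-\gamma)L^\star-\gamma\Delta=\mathfrak D_\gamma .
\]
The statement about the order follows from Corollary~\ref{Cor:Test}.
\end{proof}

\section{Proofs for Reference-Weighted Stochastic Dominance}

\subsection{Proof of Theorem~\ref{Thm:CVaR}}
\label{App:CVaR}

\begin{proof}
Put $\rho:=KM-km=(1-k)C\overline R$. The admissible measures are the measures $km+\mu$ with $0\le\mu\le\rho$ and $\mu(\Theta)=1-k$. For such $\mu$ and every $\eta\in\mathbb R$,
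\begin{equation}
\label{Eq:Threshold}
\int G\,d\mu=(1-k)\eta+\int(G-\eta)\,d\mu\le(1-k)\eta+\int(G-\eta)_+\,d\rho .
\end{equation}
Take $\eta:=\sup\{t:\rho(G\ge t)\ge1-k\}$. This is finite because $G$ is bounded and $\rho(\Theta)\ge1-k>0$, and it satisfies $\rho(G>\eta)\le1-k\le\rho(G\ge\eta)$. Let $\mu$ equal $\rho$ on $\{G>\eta\}$ and zero on $\{G<\eta\}$. On $\{G=\eta\}$, let it be the fraction of $\rho$ that brings the total mass to $1-k$. For this pair, \eqref{Eq:Threshold} is an equality. So the maximum of the left side over $\mu$ equals the minimum of the right side over $\eta$, which is $(1-k)\CVaR_C^{\overline R}(G)$. This proves attainment and \eqref{Eq:CVaR}, and \eqref{Eq:RWSDValue} gives the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Sample}}
\label{App:Sample}

We use Theorem~2 of \citet{Hoeffding1963} in the following form. Suppose that $Z_1,\ldots,Z_N$ are independent and that $Z_i$ lies in an interval of length $r_i$. Then $\sum_i(\mathbb EZ_i-Z_i)$ exceeds $\{\frac12\log(1/\delta)\sum_ir_i^2\}^{1/2}$ with probability at most $\delta$.

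\begin{proof}
The objective defining CVaR is continuous in $\eta$, so its infimum may be taken over the rationals. By \eqref{Eq:CVaR} and Fubini's theorem, $\widehat V$ is then a countable infimum of measurable functions of the samples.

Let $\Pi^\star$ attain $V(-\Gamma_{P,Q})$, and put $f:=\int\varphi_\theta\,\Pi^\star(d\theta)$. This function is nonrandom, and its values lie in an interval of length $b$. Since $\Pi^\star$ is also admissible in the empirical problem,
\[
V(-\Gamma_{P,Q})=\mathbb E_P[f]-\mathbb E_Q[f],
\qquad
\widehat V\ge\mathbb E_{\widehat P}[f]-\mathbb E_{\widehat Q}[f].
\]
The last difference is a sum of $n_P+n_Q$ independent terms with total mean $V(-\Gamma_{P,Q})$ and $\sum_ir_i^2=b^2(1/n_P+1/n_Q)$. Hoeffding's inequality gives $V(-\Gamma_{P,Q})\le\widehat V+\varepsilon_0$ with probability at least $1-\delta$. On this event, $\widehat V+\varepsilon\le0$ implies $Q\succeq^{\rm RWSD}P$ by \eqref{Eq:RWSDValue}.
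\end{proof}

\end{document}
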